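\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate,parskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{Example}[prop]{Example}

\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[Self-injective multiserial algebras]{Self-injective multiserial algebras: A classification and a characterization by coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{16G20, 16D50}
\keywords{Multiserial algebra, Brauer configuration algebra, self-injective algebra, socle deformation, simply connected Galois covering}

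\begin{abstract}
Green and Schroll proved that Brauer configuration algebras are multiserial and asked for a converse. We classify up to isomorphism all basic self-injective multiserial algebras over a perfect field, and all those of the form $KQ/I$ over an arbitrary field. We then show that a self-injective algebra $KQ/I$ is special multiserial if and only if it is multiserial and has a simply connected Galois covering. This extends a theorem of Pogorza\l y and Skowro\'nski on biserial algebras. Finally we decide, over any field, which symmetric multiserial algebras are Morita equivalent to Brauer configuration algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Biserial algebras are defined by a property of their projective modules, and special biserial algebras by the shape of their relations. For self-injective algebras over an algebraically closed field the difference between the two classes is well understood. Pogorza\l y and Skowro\'nski \cite{PS} proved that a representation-infinite self-injective algebra is special biserial exactly when it is biserial and \emph{standard}, that is, has a simply connected Galois covering. Bocian and Skowro\'nski \cite{BS} described all weakly symmetric biserial algebras, using the structure theory of \cite{VC}. Antipov and Zvonareva \cite{AZ} showed that symmetric stably biserial algebras are Brauer graph algebras, except that in characteristic two certain loops may square to socle elements; see also \cite{CLLX,ES}. All this concerns quivers with at most two arrows starting at each vertex.

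The multiserial algebras of \cite{VHW} have no such bound and are usually wild. An algebra is \emph{multiserial} if the radical of each indecomposable projective left or right module is a sum of uniserial modules, any two of which meet in a simple or zero module. It is \emph{special multiserial} if it is Morita equivalent to an algebra $KQ/I$, with $I$ admissible, such that for each arrow $a$ at most one arrow $b$ has $ab\notin I$ and at most one arrow $c$ has $ca\notin I$.

Green and Schroll \cite{GS1} introduced Brauer configuration algebras. Their structure theorem \cite[Theorem B and Theorem 3.10]{GS1} says that the heart $\rad A/\soc A$ of such an algebra is a direct sum of uniserial modules, so that $A$ is multiserial. In \cite{GS2} they showed that, over an algebraically closed field, these are the symmetric special multiserial algebras, and that they include the symmetric algebras with radical cube zero. The introduction of \cite{GS1} leaves open the converse of the structure theorem, in two forms. Does the theorem of Pogorza\l y and Skowro\'nski extend to multiserial algebras? Which symmetric multiserial algebras are Morita equivalent to Brauer configuration algebras?

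In this paper we answer both questions by classifying the self-injective multiserial algebras. We assume neither that the algebra is symmetric nor that the field is algebraically closed.

Brauer configurations are replaced by \emph{multiserial data} $\cD$, each defining an algebra $A(\cD)$ (see section~\ref{sec-data}). Roughly speaking, every polygon carries a division algebra, and every vertex carries a division algebra embedded in those of the polygons around it. Multiplicities may be fractions, and a bilinear map $\beta$ with values in the socle is added to the products of two generators. We call a basic algebra \emph{split} if it has the form $KQ/I$.

{\bf Theorem A.} \emph{Let $A$ be a basic self-injective $K$-algebra having no block with radical square zero.
\begin{enumerate}
\item $A$ is multiserial if and only if $\rad A$ is a sum of uniserial right ideals. Its heart is then a direct sum of uniserial modules on either side.
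\item Suppose that $K$ is perfect or that $A$ is split. Then $A$ is multiserial if and only if $A\cong A(\cD)$ for a multiserial datum $\cD$.
\item In this case $A$ determines every part of $\cD$ other than $\beta$, and it determines $\beta$ up to the explicit changes listed in Theorem~\ref{thm-iso}.
\end{enumerate}}

The perfect case cannot be reduced to the split case by extending scalars: there is a real symmetric biserial algebra whose complexification is not multiserial (Example~\ref{ex-real}). For non-split algebras over an imperfect field we obtain (1) and the radical layers of the heart (Proposition~\ref{prop-E}), but no classification. There (2) already fails for uniserial algebras (Remark~\ref{rem-imperfect}).

{\bf Corollary B.} \emph{A split self-injective algebra $A$ is multiserial if and only if $A/\soc A\cong A'/\soc A'$ for a self-injective special multiserial algebra $A'$.}

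For the biserial case of Corollary B, see also \cite{SMS}. Our second main result answers the first question. It needs no hypothesis on the field, the representation type or the covering group.

{\bf Theorem C.} \emph{An indecomposable split self-injective algebra is special multiserial if and only if it is multiserial and standard.}

Finally we specialize to symmetric algebras and answer the second question.

{\bf Theorem D.} \emph{Let $A$ be an indecomposable basic symmetric multiserial algebra with $\rad^2A\ne0$, over any field $K$. Then $A$ is a Brauer configuration algebra if and only if it is split and satisfies the three scalar conditions of Corollary~\ref{cor-bca}. If $K$ is algebraically closed, these conditions can fail only in characteristic two.}

Our method is to let the endomorphism algebra of the heart act on the heart from both sides. This resembles the passage from a B\"ackstr\"om order to its hereditary overorder \cite{RR} and the radical embeddings of \cite{EHIS}. The removal of socle terms in section~\ref{sec-sym} is modelled on the biserial case \cite{AZ}.

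Section~\ref{sec-data} proves Theorem A(1), defines multiserial data and gives examples. Section~\ref{sec-structure} completes the proof of Theorem A and deduces Corollary B. Section~\ref{sec-standard} proves Theorem C, and section~\ref{sec-sym} treats symmetric algebras.

\section{Multiserial algebras and multiserial data}\label{sec-data}

Throughout, $K$ is a field. Algebras and modules are finite dimensional over $K$, and $K$ acts centrally on bimodules. Modules are right modules unless stated otherwise. Paths are composed from left to right, and an arrow $a$ goes from $s(a)$ to $t(a)$.

We let $A$ be a basic self-injective algebra and put
\[
J=\rad A,\qquad Z=\soc A,\qquad Z_2=\soc^2A,\qquad H=J/Z .
\]
We assume that $Z\subseteq J^2$. This only excludes blocks with radical square zero. These are simple or Nakayama algebras, and Corollary B and Theorem C are clear for them.

\subsection{The heart of a self-injective algebra}

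We use the following standard facts \cite[Chapter IV]{SY}. Taking annihilators gives inverse anti-isomorphisms between the lattices of left and of right ideals of $A$. The left and right socle series coincide, and $Z$ is an invertible $A/J$-bimodule. There is a \emph{Frobenius form} $\phi$, that is, a linear form for which $\phi(xy)$ is nondegenerate. The orthogonal spaces of $J$ and $J^2$, on either side, are $Z$ and $Z_2$.

Thus $H$ is a ring without identity, and $\phi$ induces a nondegenerate form on it with $\langle xy,z\rangle=\langle x,yz\rangle$. The socle $Z_2/Z$ of $H$ is its left and its right annihilator, and it is the orthogonal space of $H^2$. We obtain perfect pairings
\begin{equation}\label{eq-pair}
\frac{Z_2\cap J^2}{Z}\times\frac{J}{J^2+Z_2}\to K,\qquad
\frac{Z_2}{Z_2\cap J^2}\times\frac{Z_2}{Z_2\cap J^2}\to K,
\end{equation}
the first in either order. Note also that $Z_2J^2=JZ_2J=J^2Z_2=0$.

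\begin{lemma}\label{lem-dual}
For $x\in A$, the module $xA$ is uniserial if and only if $Ax$ is uniserial.
\end{lemma}

\begin{proof}
The submodules of $xA$ correspond to the right ideals containing the right annihilator of $Ax$. Taking annihilators, these correspond in reverse order to the left ideals contained in $Ax$.
\end{proof}

\begin{prop}\label{prop-heart}
The following are equivalent.
\begin{enumerate}
\item $A$ is multiserial.
\item $J$ is a sum of uniserial right ideals.
\item $H$ is a sum of uniserial right modules.
\item $H$ is a direct sum of uniserial modules on either side.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (1) implies (3). Let $e$ be a primitive idempotent. Since $eZ$ is simple and essential in $eA$, the preimage in $eJ$ of a uniserial submodule of $eH$ is uniserial. Hence (3) implies (2). With the Krull--Schmidt theorem, the same remark shows that (4) implies (1).

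Assume (2), say $J=\sum x_iA$ with each $x_iA$ uniserial. For $y\in A$ the left ideal $Ax_iy$ is a quotient of $Ax_i$, so it is uniserial by Lemma~\ref{lem-dual}. Thus (2) also holds on the left, and it suffices to prove (4) on the right.

Each $x\in J$ with $Ax$ uniserial gives, by left multiplication, a map from $H$ to the uniserial module $xA$. These elements generate $J$ as a left ideal, so the kernels of these maps have zero intersection. Hence $H$ is a sum of uniserial modules and also embeds in a product of uniserial modules. Both properties pass to direct summands.

Let $M\ne0$ have both properties and have Loewy length $\ell$. Then $M$ has a uniserial submodule $M_1$ of length $\ell$, and there is a map $f$ from $M$ to a uniserial module with $f(\soc M_1)\neq0$. This map is injective on $M_1$, and $f(M)$ has length at most $\ell$. So $M=M_1\oplus\ker f$, and (4) follows by induction.
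\end{proof}

\subsection{Definition of multiserial data}

\begin{definition}\label{def-datum}
A \emph{multiserial datum} is a tuple $\cD=(S,E,V,U,\Omega,\tau,\beta)$ satisfying the following conditions.
\begin{enumerate}
\item[D1.] $S$ is a product of division algebras and $\Omega$ is an invertible $S$-bimodule.
\item[D2.] $E=\prod_{d\ge3}E_d$ is a semisimple algebra, possibly zero, with a homomorphism $S\to E$ under which every simple $E$-module is simple over $S$. Moreover $V=\bigoplus_dV_d$, where $V_d$ is an invertible $E_d$-bimodule. We write $V^m=\bigoplus_dV_d^m$ for the $m$-th tensor power over $E$, and $W=\bigoplus_dV_d^{d-1}$.
\item[D3.] $U$ is an $S$-bimodule, and $P=V\oplus U$ is a faithful left $S$-module.
\item[D4.] $\tau\colon\bigoplus_dV_d^d\to\Omega$ and $\beta\colon P\otimes_SP\to\Omega$ are $S$-bimodule maps such that $\tau(w\otimes V)\ne0$ for $0\ne w\in W$ and $\beta(u,U)\neq0$ for $0\ne u\in U$.
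\end{enumerate}
\end{definition}

We write $x_V$ for the component in $V$ of $x\in P$. We let $\cB$ be the kernel of the surjection $P\otimes_SP\to V^2$ given by $x\otimes y\mapsto x_V\otimes y_V$.

The algebra associated to $\cD$ is
\[
A(\cD)=S\oplus U\oplus\bigoplus_{d}\bigoplus_{m=1}^{d-1}V_d^m\oplus\Omega ,
\]
with the following multiplication. The algebra $S$ acts on all summands as given, and $\Omega$ annihilates all summands other than $S$. For $x\in V_d^m$ and $y\in V_d^{m'}$, let $x*y$ be $x\otimes y$, $\tau(x\otimes y)$ or $0$ according as $m+m'$ is less than, equal to or greater than $d$. For all other pairs of summands different from $S$, let $x*y=0$. Put $xy=x*y+\beta(x,y)$ if $x,y\in P$, and $xy=x*y$ for the remaining pairs of such summands. The map $\beta$ does not contribute to a product of three elements of these summands, so the multiplication is associative.

\begin{prop}\label{prop-AD}
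The algebra $A=A(\cD)$ is basic, self-injective and multiserial. It has $Z=\Omega\subseteq J^2$ and $Z_2=U\oplus W\oplus\Omega$.
\end{prop}

\begin{proof}
The radical $J$ is the sum of the summands other than $S$. Since $P$ is faithful and $V$ is invertible, $xJ\subseteq\Omega$ holds exactly when $x=u+w+\omega$ with $u\in U$, $w\in W$ and $\omega\in\Omega$. If $xJ=0$, then multiplying by $U$ and then by $V$ gives $u=w=0$, by D4. So the right socle is $\Omega$, which is isomorphic to $S$ as a right module. Therefore $A$ embeds in the injective module $\operatorname{Hom}_K(A,K)$, and equals it by dimension.

For a primitive idempotent $e$ we have $eP\ne0$, so $eJ^2\neq0$ and $e\Omega\subseteq eJ^2$. Finally, $H$ is the direct sum of the semisimple module $U$ and the modules $\bigoplus_{m=1}^{d-1}\epsilon V_d^m$, where $\epsilon$ runs over a complete set of primitive orthogonal idempotents of each $E_d$. The radical layers $\epsilon V_d^m$ of these modules are simple over $E$, hence over $S$. So these modules are uniserial, and Proposition~\ref{prop-heart} applies.
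\end{proof}

\begin{remark}
Condition D2 can be made explicit. Let $X$ index the simple factors of $E$. The simple left module of the factor $a\in X$ is isomorphic over $S$ to one of the division algebras $D$ of $S$. So this factor is $\End(D_{F_a})$ for a division subalgebra $F_a\subseteq D$, and every $F_a$ may occur. The bimodule $V$ is given by a permutation $g$ of $X$ preserving $d$, together with isomorphisms $F_a\cong F_{g(a)}$. The factors of $S$ play the role of polygons and the $g$-orbits that of vertices.
\end{remark}

\subsection{Split data and examples}\label{subsec-split}

Suppose that $S=K^{Q_0}$, with primitive idempotents $e_i$. Then $\Omega$ has a basis $\omega_i=e_i\omega_ie_{\pi(i)}$ for a permutation $\pi$ of $Q_0$. The simple $E$-modules have dimension one, so $E=K^X$, with primitive idempotents $\epsilon_a$. There is a permutation $g$ of $X$ such that $\epsilon_aV=V\epsilon_{g(a)}$ has dimension one. We denote a generator of this space by $a$ and call it a \emph{long arrow}. We write $d(a)=d$ if $a\in V_d$. The elements of a basis of $U$ chosen from the spaces $e_iUe_j$ are the \emph{short arrows}.

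The paths $a^{[m]}=a\,g(a)\cdots g^{m-1}(a)$ form a basis of $V^m$. The space $\cB$ has as a basis the paths of length two other than the $a^{[2]}$, which we call \emph{broken}. In $A(\cD)$ we have
\[
a^{[d(a)]}=c_a\omega_{s(a)}\quad\text{for }a\in X,\qquad ab=\beta(a,b)\quad\text{for broken }ab .
\]
Condition D4 says that all $c_a$ are nonzero and that $\beta$ has an invertible matrix on the short arrows.

\begin{Example}\label{ex-bca}
Let $\Gamma$ be a Brauer configuration with multiplicity function $\mu$. The arrows coming from a vertex $\alpha$ with $\val(\alpha)\mu(\alpha)\geq3$ are long. Here $g$ is the successor on the special cycle, $d=\val(\alpha)\mu(\alpha)$ and $c=1$. The arrows coming from vertices with $\val(\alpha)\mu(\alpha)=2$ are short. Put $\beta(u,v)=\omega_{s(u)}$ if $u$ is short and $v$ is its successor, and let $\beta$ vanish on all other pairs. By \cite[Proposition 3.3]{GS1}, $A(\cD)$ is the Brauer configuration algebra of $\Gamma$.
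\end{Example}

\begin{Example}\label{ex-real}
Let $K=\mathbb R$, $S=\Omega=\mathbb C$, $E=E_3=\End_{\mathbb R}(\mathbb C)$, $V=E$, $U=0$ and $\beta=0$. Let $\tau$ be the projection of $V^3=E$ onto $\mathbb C$ along the conjugate-linear maps. Then $A(\cD)$ is a local symmetric biserial algebra of dimension $12$.

In its complexification, $V$ and $V^2$ become $M_2(\mathbb C)$ and the simple modules have dimension one. For every $x\in H\setminus H^2$, the module $xH$ is a nonzero right ideal of $M_2(\mathbb C)$, so it is semisimple of length at least two. Hence the complexification is not multiserial.
\end{Example}

\section{The structure of self-injective multiserial algebras}\label{sec-structure}

In this section $A$ is multiserial. We put $\bar H=J/Z_2$ and $V=J/(J^2+Z_2)$. We fix a decomposition of right modules
\[
H=M_0\oplus M_1\oplus\dots\oplus M_n,
\]
with $M_0$ semisimple and $M_i$ uniserial of length at least two for $i\ge1$. Then $V=\bigoplus_{i\geq1}M_i/M_iJ$.

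\subsection{The endomorphism algebra of the heart}

Let $\cE=\End_A(H)$, acting on the left of $H$. We define a right action of $\cE$ on $H$ by $\langle xf,y\rangle=\langle x,fy\rangle$. If $f$ is left multiplication by an element of $A$, then it acts on the right as right multiplication by that element.

\begin{lemma}\label{lem-actions}
For $x,y\in H$ and $f\in\cE$ we have
\begin{equation}\label{eq-bal}
f(xy)=(fx)y,\qquad (xf)y=x(fy),\qquad (xy)f=x(yf).
\end{equation}
The spaces $\bar H$, $V$ and $H^m$, for $m\ge2$, are $\cE$-bimodules. The left and right annihilators of $\bar H$ in $\cE$ coincide and annihilate $H^2$. The left and right annihilators of $V$ also coincide.
\end{lemma}

\begin{proof}
The first identity is clear. The other two follow in turn from
\begin{gather*}
\langle (xf)y,z\rangle=\langle x,f(yz)\rangle=\langle x(fy),z\rangle,\\
\langle (xy)f,z\rangle=\langle x,y(fz)\rangle=\langle x(yf),z\rangle .
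\end{gather*}
Hence both actions preserve $\soc H$ and each $H^m$, and they commute on $H^2$. Since $((fx)f')y=(fx)(f'y)=(f(xf'))y$ for all $y$, they also commute on $\bar H$.

Next, $f\bar H=0$ means that $H(fH)=0$, and $\bar Hf=0$ means that $(Hf)H=0$. These conditions agree by \eqref{eq-bal}, and they imply $fH^2=H^2f=0$.

If $x\in H$ has nonzero image in $V$, then $xJ$ projects onto $M_iJ\neq M_iJ^2$ for some $i\ge1$. So $x$ has zero image in $V$ if and only if $xH\subseteq H^3$. By symmetry this is also equivalent to $Hx\subseteq H^3$. Therefore both $fV=0$ and $Vf=0$ are equivalent to $H(fH)\subseteq H^3$.
\end{proof}

Let $N$ and $E$ be the quotients of $\cE$ by the annihilators of $\bar H$ and of $V$, respectively. Left multiplication gives homomorphisms $A\to N\to E$, and $J$ maps to zero in $E$. The kernel of $N\to E$ sends $\bar H$ into $\bar HJ$, so it is nilpotent. The second identity in \eqref{eq-bal} determines the right action on $\bar H$, so these structures do not depend on $\phi$.

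\begin{prop}\label{prop-E}
Let $K$ be any field and $S=A/J$. There are unique decompositions $E=\prod E_d$ and $V=\bigoplus V_d$ satisfying {\rm D2} such that, for all $m\ge2$, multiplication induces a surjection $V^m\to H^m/H^{m+1}$ with kernel $\bigoplus_{d\le m}V_d^m$.
\end{prop}

\begin{proof}
We first show that $E$ is semisimple. Let $f\in\cE$ be a non-isomorphism between two indecomposable summands of $H$. If one of them is simple, or if $f$ is not onto, then $fV=0$. Otherwise $f$ is not injective, so it kills $\bigoplus_{i\ge1}\soc M_i=H^2\cap\soc H$. Taking orthogonal spaces gives $Hf\subseteq\soc H+H^2$, that is, $Vf=0$.

So $\rad\cE$ maps to zero in $E$, and $E$ is semisimple. The projections $\epsilon_i$ onto the $M_i$, for $i\geq1$, give a complete set of primitive orthogonal idempotents of $E$. Two of them lie in the same simple factor exactly when the corresponding summands are isomorphic.

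Let $\varepsilon_a$, for $a\in X$, be the primitive central idempotents of $E$. Say $\varepsilon_aE$ is the algebra of $n_a\times n_a$ matrices over the division algebra $F_a$. Each $\epsilon_iV=M_i/M_iJ$ is a right $E$-module that is simple over $S$. As $V$ is faithful, every simple $E$-module is therefore simple over $S$.

The modules $\epsilon_iV$ with $\epsilon_i\in\varepsilon_aE$ are isomorphic to each other, so $\varepsilon_aV\subseteq V\varepsilon_{g(a)}$ for some $g(a)\in X$. The map $g$ is onto by faithfulness, so it is a permutation. The algebra $\varepsilon_aE$ embeds in $\End_E(\varepsilon_aV)$, which is the algebra of $n_a\times n_a$ matrices over $F_{g(a)}$. Thus $\dim F_a\le\dim F_{g(a)}$ for all $a$, and equality must hold throughout. Hence $E=\End_E(V)$, and $V$ is invertible.

Let $d(a)-1$ be the length of the $M_i$ with $\epsilon_i\in\varepsilon_aE$. We claim that $d(g(a))\geq d(a)$. Fix such an $i$ and put $m=d(a)-1\geq2$. Since $M_iH^{m-1}\ne0=M_iH^m$, we have
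\[
\langle M_i,H^m\rangle\ne0,\qquad \langle M_iH+\soc H,H^m\rangle=0 .
\]
Let $\epsilon\in\cE$ be the sum of the $\epsilon_j$ belonging to $g(a)$. For $x\in M_i$, the class of $x-x\epsilon$ in $\bar H$ is fixed by $\epsilon_i$ on the left and vanishes in $V$. So $M_i\subseteq H\epsilon+M_iH+\soc H$. It follows that $\langle H,\epsilon H^m\rangle=\langle H\epsilon,H^m\rangle\ne0$. Thus $(\epsilon H)H^{m-1}\neq0$, which proves the claim.

So $d$ is constant on the $g$-orbits, and it gives decompositions of $E$ and $V$ satisfying D2. By \eqref{eq-bal}, multiplication induces an $E$-bimodule surjection $V^m\to H^m/H^{m+1}$. It maps the simple module $\epsilon_iV^m$ onto $M_iJ^{m-1}/M_iJ^m$, which is nonzero exactly when $m<d(a)$. This gives the kernel, and the kernels determine the decompositions.
\end{proof}

\subsection{Frames and the structure theorem}

We now assume that $A/J$ and $E$ are separable algebras. This holds if $K$ is perfect. It also holds if $A$ is split, since then $E=K^X$. Bimodules over a separable algebra are semisimple.

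We use the Wedderburn--Malcev theorem \cite[Chapter 6]{DK}: if $B/\rad B$ is separable, then $B\to B/\rad B$ has an algebra section, and any two sections are conjugate under $1+\rad B$.

\begin{definition}
A \emph{frame} of $A$ consists of the following choices.
\begin{enumerate}
\item[F1.] A subalgebra $S$ complementary to $J$.
\item[F2.] An algebra section of $N\to E$ whose image contains the image of $S$. It makes $\bar H$ and $H^2$ into $E$-bimodules.
\item[F3.] An $S$-bimodule map $\sigma_1\colon V\to J$ that lifts an $E$-bimodule section of $\bar H\to V$.
\item[F4.] An $S$-bimodule map $\sigma_2\colon V^2\to J$ such that $\sigma_2(v\otimes v')\equiv\sigma_1(v)\sigma_1(v')$ modulo $Z$.
\item[F5.] An $S$-bimodule complement $U$ of $Z_2\cap J^2$ in $Z_2$. We extend $\sigma_1$ to $P=V\oplus U$ by the inclusion of $U$.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm-structure}
The algebra $A$ has a frame. Each frame defines a multiserial datum $\cD$ and an isomorphism $A(\cD)\cong A$.
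\end{thm}

\begin{proof}
The Wedderburn--Malcev theorem gives F1 and a section of $N\to E$. Its conjugacy statement, applied to the sum of $\rad N$ and the image of $S$, lets us conjugate this section so that F2 holds. By \eqref{eq-bal}, the map $V^2\to H$ to be lifted in F4 is well defined. So F3, F4 and F5 exist by semisimplicity.

Let $m\ge3$. A product in $A$ of $m$ elements of $J$ depends only on their classes in $\bar H$. It also depends on two adjacent factors only through the class of their product in $H$. By \eqref{eq-bal}, there is therefore an $S$-bimodule map
\[
\sigma_m\colon V^m\to J,\qquad v_1\otimes\dots\otimes v_m\mapsto\sigma_1(v_1)\cdots\sigma_1(v_m).
\]
We have $\sigma_m(x)\sigma_{m'}(y)=\sigma_{m+m'}(x\otimes y)$ whenever $m+m'\ge3$.

For $m\ge2$ the induced map $V^m\to H^m$ is left $E$-linear. By Proposition~\ref{prop-E}, the identity of $E_d$ annihilates $H^m/H^{m+1}$ for all $m\ge d$, so it annihilates $H^d$. Hence $\sigma_d(V_d^d)\subseteq Z$, and $\sigma_m(V_d^m)=0$ for $m>d$. Put $\Omega=Z$, let $\tau$ be $\sigma_d$ on $V_d^d$, and let
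\[
\beta(x,y)=\sigma_1(x)\sigma_1(y)-\sigma_2(x_V\otimes y_V)\in Z .
\]
The maps $\sigma_m$ and the inclusions of $S$ and $Z$ give a linear map $A(\cD)\to A$. It is multiplicative by the formulas above and because $UJ^2=J^2U=0$. It is bijective because $P\cong H/H^2$ and $\bigoplus_{d>m}V_d^m\cong H^m/H^{m+1}$ for $m\ge2$.

Conditions D1 and D2 are already known. Condition D3 holds because $eJ\ne eJ^2$ for every primitive idempotent $e$. Finally, D4 follows from \eqref{eq-pair}.
\end{proof}

Together with Proposition~\ref{prop-AD}, this proves Theorem A(2).

\begin{remark}\label{rem-imperfect}
Let $K$ have characteristic $p$ and let $t\in K\setminus K^p$. The uniserial algebra $K[x]/((x^p-t)^3)$ contains no $p$-th root of $t$, so its radical has no complementary subalgebra. Thus Theorem A(2) needs its hypothesis.
\end{remark}

\subsection{The isomorphism problem}

A \emph{substitution} for $\cD$ is an $S$-bimodule map $\theta\colon P\to P\oplus W$ such that $\theta(v)-v\in U\oplus W$ for $v\in V$ and $\theta(u)-u\in W$ for $u\in U$. We write $\beta^\theta(x,y)$ for the component in $\Omega$ of the product $\theta(x)\theta(y)$ in $A(\cD)$.

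\begin{thm}\label{thm-iso}
Let $\cD$ and $\cD'$ be multiserial data with $S$ and $E$ separable. Then $A(\cD)\cong A(\cD')$ if and only if there are an isomorphism
\[
(S,E,V,U,\Omega,\tau)\cong(S',E',V',U',\Omega',\tau'),
\]
respecting the structures in {\rm D1--D3}, and a substitution $\theta$, such that $\beta'$ and $\beta^\theta$ agree on $\cB$.
\end{thm}

\begin{proof}
Let $A=A(\cD)$. We first compute $N$. The tensor algebra $T=\bigoplus_{m\ge0}V^m$ acts on the left of $H$ by $A$-endomorphisms, acting as zero on $U$. This gives a homomorphism $T\to N$. By \eqref{eq-bal}, the resulting right action of $T$ on $\bar H=\bigoplus_d\bigoplus_{m=1}^{d-2}V_d^m$ is the natural one.

An element of $N$ commutes with this right action, so it is determined by its restriction $V\to\bar H$, which is right $E$-linear. As $V$ is invertible, every right $E$-linear map $V\to V^m$ is left multiplication by an element of $V^{m-1}$. So $T\to N$ is onto. It follows that $J$ maps onto $\rad N$, that $E$ and $V$ are those of Proposition~\ref{prop-E}, and that $\cD$ is the datum of the obvious frame.

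The same applies to $\cD'$. Hence $A(\cD')\cong A$ if and only if $\cD'$ is isomorphic to the datum of some frame of $A$. For any frame we identify $S$ with $A/J$ and $U$ with $Z_2/(Z_2\cap J^2)$. Then only $\tau$ and $\beta$ can depend on the frame, and conjugating the frame by an element of $1+J$ changes neither.

Consider a second frame. After conjugation it has the same subalgebra $S$. The two sections $E\to N$ are conjugate by some $1+r$ with $r\in\rad N$. They agree on the image of $S$, so $r$ commutes with $S$. The bimodule surjection $J\to\rad N$ splits, so $r$ lifts to an element of $J$ commuting with $S$. After a further conjugation the two sections are therefore equal.

The second frame now has $\sigma_1'(x)\equiv\theta(x)+\zeta(x_V)$ modulo $\Omega$. Here $\theta$ is a substitution and $\zeta\colon V\to\bigoplus_d\bigoplus_{m=2}^{d-2}V_d^m$ is an $E$-bimodule map. In a product of $d$ elements of $\sigma'_1(V_d)$, the terms involving $Z_2$ vanish, and the terms involving $\zeta$ have degree greater than $d$. So $\tau'=\tau$. Moreover
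\[
\sigma_1'(x)\sigma_1'(y)-\theta(x)\theta(y)=\zeta(x_V)y_V+x_V\zeta(y_V)+\zeta(x_V)\zeta(y_V).
\]
The right hand side factors through $V^2$, so $\beta'=\beta^\theta$ on $\cB$.

Conversely, every substitution is the map $\sigma_1$ of a frame. We may add to $\sigma_2$ any bimodule map $V^2\to\Omega$, and so obtain every $\beta'$ that agrees with $\beta^\theta$ on $\cB$.
\end{proof}

This completes the proof of Theorem A.

\begin{proof}[Proof of Corollary B]
Let $A=A(\cD)$ be split. The quotient $A/Z$ does not depend on $\beta$. Choose a nonzero term in the determinant of $\beta$ on the short arrows. Keep the entries occurring in this term, and replace all other values of $\beta$ by zero. The new datum defines a self-injective special multiserial algebra $A'$ with the same quotient.

Conversely, if $A'$ exists, then its arrows generate uniserial submodules with sum $H$, and Proposition~\ref{prop-heart} applies.
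\end{proof}

\section{Standard multiserial algebras}\label{sec-standard}

In this section $A$ is indecomposable and split.

\subsection{Coverings and gradings}

Let $R=K\tilde Q/\tilde I$ be a connected locally bounded category. A \emph{minimal relation} is a linear combination of at least two parallel paths that lies in $\tilde I$ and has no proper nonempty subsum in $\tilde I$. The group $\pi_1(\tilde Q,\tilde I)$ is obtained from the fundamental group of the graph $\tilde Q$ by identifying paths that occur in a common minimal relation \cite{MP}. The category $R$ is \emph{simply connected} if $\tilde Q$ has no oriented cycles and this group is trivial for every presentation of $R$. The algebra $A$ is \emph{standard} if $A\cong R/G$ for a simply connected $R$ and a group $G$ of automorphisms acting freely on its objects.

Suppose that rational weights on the arrows make $\tilde I$ homogeneous. The paths in a minimal relation then have equal weight, so the weights define a homomorphism $\pi_1(\tilde Q,\tilde I)\to\mathbb Q$. We obtain the following fact.
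\begin{enumerate}
\item[(W)] If $\pi_1(\tilde Q,\tilde I)$ is trivial and $\tilde I$ is homogeneous, then there is a function $h$ on the objects such that every path from $x$ to $y$ has weight $h(y)-h(x)$.
\end{enumerate}

If $A=R/G$, then $A$ is $G$-graded, the $e_i$ have trivial degree and $J$ is a graded ideal. The category $R$ has objects $Q_0\times G$, and its morphisms from $(i,\gamma)$ to $(j,\gamma\delta)$ are $e_iA_\delta e_j$.

A covering of a multiserial algebra need not be multiserial. For instance, the complexification in Example~\ref{ex-real} is a twofold covering of $\mathbb C[y,z]/(yz,y^3-z^3)$. So we cannot expect the long arrows to be homogeneous, and we use the following lemma instead.

\begin{lemma}\label{lem-graded}
Let $A$ be multiserial and $G$-graded as above. Then there is an identification $A=A(\cD)$, with $S=\bigoplus Ke_i$, in which $U$, $\Omega$ and all the $V_d^m$ are graded subspaces.
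\end{lemma}

\begin{proof}
The spaces $Z$, $Z_2$, $H$, $\bar H$ and $V$ are graded. The algebra $\cE$ is graded by
\[
\cE_\gamma=\{f\mid fH_\delta\subseteq H_{\gamma\delta}\text{ for all }\delta\},
\]
and by \eqref{eq-bal} $\bar H$ is a graded bimodule. So $N$ and $E$ are graded algebras, and $\rad N=\ker(N\to E)$ is a graded ideal. For $m\geq2$ the ideal $\prod_{d\le m}E_d$ is the annihilator of $H^m/H^{m+1}$, so it and its own annihilator in $E$ are graded. Hence each $E_d$ and each $V_d$ is graded. It remains to choose a frame that preserves degrees.

For a linear map $\psi$ between graded spaces, let $\psi^0$ send a homogeneous element $x$ to the component of $\psi(x)$ of the same degree. If $\psi$ is a bimodule map over a graded algebra, then so is $\psi^0$. If $\psi$ lifts a degree-preserving map along a degree-preserving surjection, then so does $\psi^0$. This gives F3, F4 and F5, once F2 is chosen to preserve degrees.

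Since $E$ is commutative, for F2 it suffices to split each map $e_iNe_i\to e_iEe_i$. Suppose that a degree-preserving linear section is multiplicative modulo the $m$-th power of the radical. Its defect is a degree-preserving Hochschild $2$-cocycle with values in the $m$-th radical layer. By separability this is the coboundary of some $\psi$, and hence of $\psi^0$. Correcting the section by a degree-preserving lift of $\psi^0$ makes it multiplicative modulo the next power. Induction on $m$ finishes the proof.
\end{proof}

\subsection{The characterization of special multiserial algebras}

\begin{thm}\label{thm-standard}
The algebra $A$ is special multiserial if and only if it is multiserial and standard.
\end{thm}

\begin{proof}
Suppose that $A=R/G$ is multiserial and that $R$ is simply connected. Write $A=A(\cD)$ as in Lemma~\ref{lem-graded}. We change the arrows of $R$, ignoring the action of $G$, so as to obtain a rational grading, and then apply (W).

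For a pair $p=(x,y)$ of objects and a graded $S$-subbimodule $M$ of $A$, let $M_p$ be the space of morphisms from $x$ to $y$ that lie in $M$. Each $\omega_i$ is homogeneous. So for each $x$ there is a unique object $\pi(x)$ with $\Omega_{(x,\pi(x))}\ne0$. The permutation $\pi$ has no finite orbit, because $R$ has no oriented cycles. Hence neither has the permutation $p\mapsto p^+=(y,\pi(x))$ of the pairs.

Let $\phi$ be the Frobenius form given by the sum of the coefficients of the $\omega_i$. By \eqref{eq-pair}, $\phi(xy)$ is nondegenerate on $Y=V\oplus U\oplus W$, and $W$ and $U\oplus W$ are each other's orthogonal spaces in $Y$ on both sides. This form consists of perfect pairings $Y_p\times Y_{p^+}\to K$. Consider splittings
\[
Y_p=V'_p\oplus U'_p\oplus W_p\qquad\text{with}\qquad U'_p\oplus W_p=U_p\oplus W_p .
\]
Such a splitting at $p$ determines one at $p^+$ by
\[
V'_{p^+}=(V'_p\oplus U'_p)^\perp,\qquad U'_{p^+}=(V'_p\oplus W_p)^\perp,
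\]
and conversely. As the orbits are infinite, we may choose a splitting at one pair in each orbit and continue it in both directions. Then $V'_p$ is orthogonal to $V'_{p^+}\oplus U'_{p^+}$, and $U'_p$ is orthogonal to $V'_{p^+}$.

We now assign weights. Projection identifies $V'_p$ with $V_p$, and we give weight $1/d$ to the part corresponding to $(V_d)_p$. We give weight $m/d$ to $(V_d^m)_p$ for $2\leq m<d$, weight $1$ to $\Omega_p$, and weight $0$ to the identities. At the chosen pair $p$ of each orbit, we take a basis of $U'_p$ and give its elements distinct rational weights strictly between $1/3$ and $2/3$. We continue along the orbit with dual bases, giving weight $1-w$ to the element dual to one of weight $w$.

These weights define a grading of $R$. Indeed, take as arrows the chosen bases of the $U'_p$ and homogeneous bases of the $V'_p$. The product of two arrows $b,b'$ is $b_V\otimes b'_V+\phi(bb')\omega$, where $\omega$ is the relevant socle element. By construction $\phi(bb')=0$ unless $b$ and $b'$ are dual basis elements of $U'_p$ and $U'_{p^+}$. In a product of an arrow $b$ with an element of $J^2$, we may replace $b$ by $b_V$, since their difference lies in $Z_2$. So all products are homogeneous of the right weight.

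By (W), each nonzero space $R_p$ is concentrated in a single weight. This has two consequences. First, $\dim U_p=\dim U'_p\le1$ for all $p$. Second, if $\beta(P_p,P_{p^+})\ne0$, then the weights of $R_p$ and $R_{p^+}$ add up to $1$. Now $R_p$ has weight at most $1/3$ if $V_p\neq0$, and weight less than $2/3$ if $U_p\ne0$. Hence $\beta$ vanishes on $V\otimes P$ and on $P\otimes V$.

Take a basis of $U$ from the spaces $U_p$ as short arrows. Each of them pairs with exactly one short arrow on each side. Together with the long arrows they give a special multiserial presentation of $A$.

Conversely, let $A=KQ/I$ be a special multiserial presentation. The arrows generate uniserial right ideals, so $A$ is multiserial. No arrow lies in $Z$, so there is a permutation $g$ of all the arrows such that $ab\ne0$ exactly when $b=g(a)$. Let $d(a)\ge2$ be maximal with $a^{[d(a)]}\ne0$, and call this a \emph{maximal path}. We have $a^{[m+1]}\neq0$ if and only if $g(a)^{[m]}\notin Z$. Hence $d(g(a))=d(a)$.

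Multiply a linear relation between nonzero paths on the left by an arrow $a$. The only surviving terms come from the paths $g(a)^{[m]}$ with $m<d(a)$, and their products with $a$ are linearly independent. So only maximal paths occur in minimal relations.

Let $R=K\tilde Q/\tilde I$ be the universal cover of $(Q,I)$ \cite{MP}. It is a connected Galois covering of $A$, the group $\pi_1(\tilde Q,\tilde I)$ is trivial, and $\tilde I$ is generated by the lifts of the paths in $I$ and of the minimal relations. The maps $g$ and $d$ lift to $\tilde Q$. Thus (W) applies to any weights for which all maximal paths have weight $1$.

The weights $1/d(a)$ show that $\tilde Q$ has no oriented cycles. So each $g$-orbit in $\tilde Q$ is infinite and visits each vertex at most once. Suppose that an arrow $a$ is parallel to a path $q\ne a$. Then $q$ has weight $1/d(a)$. If $q$ contained an arrow of the orbit of $a$, it would be that arrow, and so it would equal $a$. Thus $q$ avoids this orbit.

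Change the weights on this orbit to $1$ on the arrows $g^{kd(a)}(a)$, for $k\in\mathbb Z$, and to $0$ on the others. All maximal paths still have weight $1$. But now $a$ has weight $1$ and $q$ has weight $1/d(a)$, contradicting (W).

So every arrow spans its morphism space in $R$. Any two presentations of $R$ therefore differ by rescaling the arrows, which does not affect the fundamental group. Hence $R$ is simply connected.
\end{proof}

\begin{Example}
Non-standard multiserial algebras exist in every characteristic, as is known from the biserial case \cite{BS}. The algebra $K\langle a,u\rangle/(au,\ ua-a^3,\ u^2-a^3)$ has dimension $5$ and is of the form $A(\cD)$, with one long and one short arrow. A special multiserial presentation would have two loops, with $d=3$ and $d=2$. Both would be fixed by $g$, so the algebra would be commutative, which it is not.
\end{Example}

\section{Symmetric multiserial algebras}\label{sec-sym}

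In this section $A=A(\cD)$ is indecomposable and symmetric, $S$ and $E$ are separable, and $\phi$ is a Frobenius form with $\phi(xy)=\phi(yx)$.

\begin{prop}\label{prop-sym}
If the characteristic of $K$ is not two, then $\cD$ can be chosen so that $\beta$ vanishes on $V\otimes P$ and on $P\otimes V$.
\end{prop}

\begin{proof}
By \eqref{eq-pair} there is a unique linear map $\xi\colon P\to W$ such that
\[
\phi(\xi(u)v)=\phi(uv),\qquad \phi(\xi(v')v)=\tfrac12\phi(v'v)\qquad(u\in U,\ v,v'\in V).
\]
Since $\phi$ is symmetric, $\xi$ is an $S$-bimodule map. So $\theta=\mathrm{id}-\xi$ is a substitution. As $W$ annihilates $U\oplus W$, we get $\phi(\theta(x)\theta(v))=0$ for all $x\in P$ and $v\in V$. Thus $\beta^\theta$ maps $\cB\cap(V\otimes P+P\otimes V)$ to an ideal contained in $\ker\phi$, which must be zero. Now apply Theorem~\ref{thm-iso}.
\end{proof}

For the rest of the paper let $A$ be split, with the notation of section~\ref{subsec-split}. Then $\pi$ is the identity. We scale the $\omega_i$ so that $\phi(\omega_i)=1$ and regard $\beta$ as scalar valued. It is symmetric on $U$. For $a\in X$ and $d=d(a)$ we have $0\neq c_a=\phi(g(a)^{[d-1]}a)$. Hence $g^d(a)=a$ and $c_{g(a)}=c_a$. In particular, $d(a)$ is the size of the orbit of $a$ times an integer $\mu(a)$.

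In characteristic two we modify the proof of Proposition~\ref{prop-sym}. Order $X$, and define $\xi$ on long arrows by $\phi(\xi(b)a)=\phi(ba)$ for $a<b$ and $\phi(\xi(b)a)=0$ for $a\ge b$. Then $\phi(\theta(b)\theta(a))=0$ for distinct arrows $a,b$ that are not both short. The form on $U$ and the values $\phi(a^2)$ are unchanged.

Let $L$ be the set of long loops $a$ with $g(a)\ne a$. In every characteristic we have reached the following \emph{normal form}.
\begin{itemize}
\item We have $g^{d(a)}(a)=a$, and $c$ is constant on the $g$-orbits.
\item The map $\beta$ is symmetric on $U$. It vanishes on all other pairs of arrows, except for the values $q_a=\beta(a,a)$ with $a\in L$.
\item All $q_a$ are zero unless $K$ has characteristic two.
\end{itemize}
Conversely, every algebra in normal form is symmetric, with $\phi$ the sum of the coefficients of the $\omega_i$. We put $\Sigma_i=\{\beta(u,u)\mid u\in e_iUe_i\}$.

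\begin{thm}\label{thm-symiso}
Two indecomposable algebras in normal form are isomorphic if and only if their vertices and long arrows can be identified, respecting $s$, $t$, $g$ and $d$, so that the following conditions hold for some $\kappa\in K^*$ and $\lambda_a\in K^*$, $a\in X$.
\begin{enumerate}
\item $c'_a=\kappa\,c_a\prod_{m=0}^{d(a)-1}\lambda_{g^m(a)}$ for all $a\in X$.
\item There is a bimodule isometry $(U',\beta')\cong(U,\kappa\beta)$.
\item In characteristic two, $q'_a\in\kappa\lambda_a^2(q_a+\Sigma_{s(a)})$ for all $a\in L$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Theorem~\ref{thm-iso}. An isomorphism of the tuples $(S,E,V,U,\Omega)$ consists of an identification as in the statement, rescalings $a'=\lambda_aa$ and $\omega'_i=\kappa_i^{-1}\omega_i$, and a bimodule isomorphism $U'\cong U$. Substitutions do not change $\beta$ on $U$. So we obtain (1) and (2), with $\kappa$ replaced by the $\kappa_i$ at the source of the arrow concerned.

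The constants $c$ and $c'$ are $g$-invariant, and the forms on $U$ and $U'$ are symmetric and nondegenerate. Hence $\kappa_i$ takes the same value at both ends of every arrow, and so it is constant.

In characteristic two, let $a\in L$ and $\theta(a)=a+u+w$ with $u\in U$ and $w\in W$. The mixed terms cancel in $\phi(\theta(a)^2)$, and $w^2=0$. So $\beta^\theta(a,a)=q_a+\beta(u,u)$, which gives (3).

Conversely, assume (1)--(3). In characteristic two, first substitute $a+u_a$ for each $a\in L$, with $u_a$ chosen according to (3), and restore the normal form as above. Rescaling then gives the second datum.
\end{proof}

By Example~\ref{ex-bca}, a Brauer configuration algebra has a normal form with $c=1$ and $q=0$, in which $\beta$ is the matrix of an involution of the short arrows. Every such normal form comes from a Brauer configuration. Its polygons are the vertices of the quiver, and its vertices are the orbits of $g$ and of the involution. A truncated vertex is added to each polygon that would otherwise have only one vertex.

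The following corollary proves Theorem D, since Brauer configuration algebras are split.

\begin{cor}\label{cor-bca}
An indecomposable algebra in normal form, over any field, is a Brauer configuration algebra if and only if there is $\kappa\in K^*$ such that the following conditions hold.
\begin{enumerate}
\item For each $a\in X$, the scalar $\kappa c_a$ is a $\mu(a)$-th power.
\item For each vertex $i$, the form $\kappa\beta$ on $e_iUe_i$ is an orthogonal sum of forms with matrices $(1)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
\item For each $a\in L$, we have $q_a\in\Sigma_{s(a)}$.
\end{enumerate}
If $K$ is algebraically closed, then {\rm(1)} and {\rm(2)} always hold. In that case {\rm(3)} fails exactly when $K$ has characteristic two and some $q_a$ is nonzero at a vertex where $\beta$ is alternating.
\end{cor}

\begin{proof}
The product in Theorem~\ref{thm-symiso}(1) is the $\mu(a)$-th power of the product of the $\lambda_b$ over the orbit of $a$. For $i\ne j$, the spaces $e_iUe_j$ and $e_jUe_i$ always have dual bases. The first statement now follows from Theorem~\ref{thm-symiso}.

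Over an algebraically closed field, a nondegenerate symmetric bilinear form either has an orthonormal basis or is alternating. Moreover $\Sigma_i$ is $0$ if $\beta$ is alternating on $e_iUe_i$, and is $K$ otherwise.
\end{proof}

\begin{Example}
Let $K$ be algebraically closed of characteristic two. Take one vertex, $U=0$, and four long loops $a,b,x,y$ with $g=(a\,b)(x\,y)$, $d=4$ and $c=1$. Let $q_a=q_b=q_x=1$ and $q_y=z\in K^*$. This gives a symmetric multiserial algebra of dimension $14$ that is not a Brauer configuration algebra.

By Theorem~\ref{thm-symiso}, an isomorphism multiplies both $q_aq_b$ and $q_xq_y$ by $\kappa$, and possibly exchanges them. So the algebra determines $z$ up to inversion, and there are infinitely many isomorphism classes in this dimension.
\end{Example}

\end{document}
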